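\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{Schur Supermodules Form an Exceptional Collection}
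\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Axtell proved that the Schur supermodule $\hS_\lambda(\k^{m|n})$ is
indecomposable when $\lambda$ has at most $m$ rows. We remove this hypothesis
and extend the result to every cohomological degree. Over any field of
characteristic different from $2$, and for all $m,n,d$, the nonzero Schur
supermodules form an exceptional collection for the Schur superalgebra
$S(m|n,d)$, ordered by dominance. Over the supergroup $GL(m|n)$, the Yoneda
algebra of each of them is a polynomial ring with generators in degrees
$2,4,\dots,2r$, where $r$ is the atypicality of $\lambda$ in characteristic
zero. We also describe their socles and highest weight vectors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\k$ be a field. The Schur modules $S_\lambda(\k^m)$ of Akin, Buchsbaum and
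Weyman \cite{ABW} are the costandard polynomial modules for $GL_m$. They are
usually reducible in positive characteristic, but their endomorphisms are
scalars, they have no higher self-extensions, and extensions between two of them
go in only one direction of the dominance order. In other words, they form an
{\em exceptional collection}. It does not matter here whether extensions are
taken over $GL_m$ or over the Schur algebra \cite{Donkin}. This paper determines
what becomes of these properties for superspaces.

Assume that $\mathrm{char}\,\k\neq2$, and let $M=\k^{m|n}$. In \cite{Axtell},
Axtell constructed the Schur superfunctors $\hS_\lambda$. If $|\lambda|=d$, then
$\hS_\lambda M$ is a supermodule for $GL(m|n)$ and for the Schur superalgebra
$S(m|n,d)$. It is nonzero exactly when $\lambda$ is an {\em $(m|n)$-hook
partition}, meaning that $\lambda_{m+1}\le n$. The indecomposability theorem of
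\cite[Sec.~5.2]{Axtell} assumes that $l(\lambda)\le m$. It says that
$\hS_\lambda M$ then has a single line of highest weight vectors, and is
therefore indecomposable.

We begin by treating all hook partitions. There can now be several independent
highest weight vectors. In Corollary \ref{cor:socle} we express them, and the
socle, in terms of one Weyl module for $GL_n$. The endomorphisms are nevertheless
scalars, so every nonzero Schur supermodule is indecomposable.

Our main results concern all higher extensions. Let $\lambda,\mu$ be
$(m|n)$-hook partitions of $d$. Theorem \ref{thm:S} states that
$$
\Ext^*_{S(m|n,d)}(\hS_\lambda M,\hS_\lambda M)=\k,\qquad
\Ext^*_{S(m|n,d)}(\hS_\lambda M,\hS_\mu M)=0
\ \text{ unless }\lambda\trianglerighteq\mu .
$$
Over the supergroup the second statement remains true, while the first is
replaced in Theorem \ref{thm:G} by an isomorphism of algebras
$$
\Ext^*_{GL(m|n)}(\hS_\lambda M,\hS_\lambda M)\cong\k[c_1,\dots,c_r],
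\qquad \deg c_i=2i .
$$
Here $r$ is the largest integer $a\le\min(m,n)$ with $\lambda_{m-a+1}\le n-a$.
Neither theorem restricts $m$, $n$ or $d$, and neither answer depends on the
characteristic.

The classical arguments are not available. For $mn>0$, a Schur superalgebra is
quasi-hereditary only if it is semisimple \cite{MZ}. Drupieski \cite{Drupieski}
observed that polynomial and rational extension groups differ. Moreover, a
homomorphism between Schur supermodules need not come from a natural
transformation (Example \ref{ex:notfull}), so calculations with superfunctors
cannot simply be evaluated at $M$. Instead we stratify a space of matrices by
rank, and show that most strata contribute nothing to equivariant cohomology.
We do this first for ordinary matrices, to compute extensions over $GL(m|n)$,
and then for supermatrices, to pass to $S(m|n,d)$.

The use of local cohomology along orbits goes back to Kempf \cite{Kempf}. The
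elimination of strata by the weights of a one-parameter subgroup is the method
of Teleman \cite{Teleman} and Halpern-Leistner \cite{HL}. Taking homology with
respect to an odd element of square zero is the construction of Duflo and
Serganova \cite{DS}. In characteristic zero, $S(m|n,d)$ is semisimple \cite{BR},
and the dimensions of rational extension groups between simple supermodules are
known from Brundan's work \cite[Cor.~4.52, Ex.~4.53]{BrundanKL}; see also
\cite[Sec.~5]{Weissauer} for self-extensions of Kostant modules and \cite{BKN} for
support varieties. Thus the new content of our theorems lies in positive
characteristic. We do not compute the extension groups for
$\lambda\triangleright\mu$, which are unknown in general even when $n=0$, and we
do not consider Axtell's question about superfunctors of type $\mathsf{II}$.

\section{Preliminaries}

Throughout, $\k$ is a field of characteristic different from $2$. Spaces of
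homomorphisms and extensions include both parities, and parity shifts are
suppressed.

\subsection{Supergroups and their cohomology}\label{ss:coh}
Let $H$ be an affine algebraic supergroup. We write $\RG(H,-)$ for the derived
functor of invariants on bounded below complexes of rational supermodules, and
$H^*(H,-)$ for its cohomology. It is computed by the Hochschild complex
$C^q(H,A)=A\otimes\k[H]^{\otimes q}$, and $\Ext^*_H(V,W)=H^*(H,V^*\otimes W)$
for finite dimensional $V$. We use the K\"unneth formula and Shapiro's lemma, and
the identity
\begin{equation}\label{eq:HS}
\RG(L\ltimes R,A)\cong\RG\big(L,C^\bullet(R,A)\big).
\end{equation}
If a torus is central in $H$, only its zero weight space contributes to
$H^*(H,A)$. See \cite[I.4, I.6]{Ja}, and \cite{BrundanQ} for induction and
equivariant sheaves in the super setting.

Let $\nabla(\alpha)$, $\Delta(\alpha)$ and $L(\alpha)$ be the induced, Weyl and
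simple modules of highest weight $\alpha$ for an ordinary general linear group.
We need the following standard facts \cite[II.4]{Ja}, \cite[III.1]{ABW}.
\begin{itemize}
\item[(C1)] $\Ext^*(\nabla(\alpha),\nabla(\alpha))$ and
$\Ext^*(\Delta(\alpha),\Delta(\alpha))$ equal $\k$, in degree zero.
\item[(C2)] If $\Ext^*(A,\nabla(\alpha))\ne0$ or $\Ext^*(\Delta(\alpha),A)\ne0$,
then $A$ has a weight $\nu\trianglerighteq\alpha$.
\item[(C3)] Modules with a good filtration have no higher cohomology, and are
closed under tensor products. For vector spaces $A$ and $B$, the
$GL(A)\times GL(B)$-module $\Sym(A\otimes B^*)$ has a good filtration. So does
the $GL_r$-module $\Sym(\mathfrak{gl}_r)$, whose invariants form a polynomial
ring with generators of degrees $1,\dots,r$.
\end{itemize}

\subsection{The general linear supergroup}
Write $M=\k^{m|n}=X\oplus Y$ with $X$ even and $Y$ odd. In expressions involving
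$\Sym$ or $\det$, all spaces are regarded as ordinary vector spaces. Put
$G=GL(M)$ and $G_\ev=GL(X)\times GL(Y)$. The odd part of the Lie superalgebra is
$$\g_\odd=\g_+\oplus\g_-,\qquad \g_+=\Hom(Y,X),\quad \g_-=\Hom(X,Y).$$
Let $P=G_\ev\ltimes G_+$ and $P^-=G_\ev\ltimes G_-$ be the stabilizers of $X$ and
$Y$, where $G_\pm$ is the odd additive supergroup attached to $\g_\pm$.
Multiplication gives $G_-\times P\cong G$. Let $B\subset P$ be the upper
triangular subgroup, and $U$ its unipotent radical. By (\ref{eq:HS}) and
\cite[II.4.7]{Ja},
\begin{equation}\label{eq:PB}
H^*(P,A)\cong H^*(B,A)
\end{equation}
for every $P$-supermodule $A$.

Given a direct summand $C$ of $M$ with a chosen complement, the {\em $C$-degree}
on a supermodule is the grading defined by the scalars in $GL(C)$. Thus $\g_\pm$
has $X$-degree $\pm1$. We write $V_\tp$ and $V_\bt$ for the nonzero components of
$V$ of largest and smallest $X$-degree.

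Supermodules over $S=S(m|n,d)=\Gamma^d\End(M)$ are the same as polynomial
$G$-supermodules of degree $d$; see \cite[Sec.~5]{BrKu}. For
$0\le a\le\min(m,n)$, write
$$M=M_{(a)}\oplus C_{(a)},$$
where $C_{(a)}\cong\k^{a|a}$ is spanned by the last $a$ even and the last $a$ odd
basis vectors, and $M_{(a)}$ by the others. Put $G_{(a)}=GL(M_{(a)})$. The
projection onto $M_{(a)}$ defines an idempotent $e_a\in S$, and
$S_{(a)}=e_aSe_a$ is the Schur superalgebra of $M_{(a)}$.

For an $S$-supermodule $V$, the space $V_{(a)}=e_aV$ is the component of
$C_{(a)}$-degree zero. It is a direct summand of $V$ over
$G_{(a)}\times GL(C_{(a)})$, and the second factor acts trivially on it.
Restriction and projection give a natural map
\begin{equation}\label{eq:rho}
\rho_a:\Ext^*_G(V,W)\longrightarrow
\Ext^*_{G_{(a)}}(V_{(a)},W_{(a)})\otimes H^*(GL(C_{(a)}),\k).
\end{equation}
It is defined on cochains, and so also makes sense for complexes.

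\subsection{Schur supermodules}
Let $\Gamma^h_\Pi M\subset M^{\otimes h}$ be the space of antisymmetric tensors
for the signed permutation action. Then $\hS_{\lambda/\xi}M$ is the image of
$$\Gamma_\Pi^{\lambda'/\xi'}M\hookrightarrow M^{\otimes|\lambda/\xi|}
\twoheadrightarrow S^{\lambda/\xi}M,$$
where antisymmetric tensors are placed in the columns of the diagram and are then
multiplied along its rows. We use these results of
\cite[Secs.~3, 4]{Axtell} and \cite[V.1]{ABW}.
\begin{itemize}
\item[(S1)] $\hS_\xi X=\nabla(\xi)$ if $l(\xi)\le m$, and
$\hS_\xi Y=\Delta(\xi')$ if $\xi_1\le n$. The space $\hS_{\lambda/\xi}X$ is
nonzero exactly when all columns of $\lambda/\xi$ have length at most $m$, and
$\hS_{\lambda/\xi}Y$ is nonzero exactly when all rows have length at most $n$.
\item[(S2)] $\hS_\lambda(N_1\oplus N_2)$ has a filtration, natural in the
superspaces $N_1,N_2$, with factors
$\hS_\xi N_1\otimes\hS_{\lambda/\xi}N_2$ for $\xi\subset\lambda$.
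\item[(S3)] If $f\in\g_+$ is an isomorphism $Y\to X$ and $\xi\ne\lambda$, then
$\hS_{\lambda/\xi}M$, with the action of $f$ as differential, is exact. This is
the exactness of the Schur complex of an isomorphism \cite[Cor.~V.1.15]{ABW}.
\end{itemize}
By functoriality, $(\hS_\lambda M)_{(a)}=\hS_\lambda(M_{(a)})$.

\begin{definition}
For an $(m|n)$-hook partition $\lambda$, set
$$\lambda^+=(\lambda_1,\dots,\lambda_m),\qquad
\lambda^-=(\lambda_{m+1},\lambda_{m+2},\dots)'.$$
The {\em atypicality} of $\lambda$ with respect to $M$ is the largest
$r\le\min(m,n)$ such that $\lambda_{m-r+1}\le n-r$, or equivalently such that
$\hS_\lambda(M_{(r)})\ne0$.
\end{definition}

This definition does not involve $\k$. For $a\le r$, the atypicality with respect
to $M_{(a)}$ is $r-a$.

\begin{lemma}\label{lem:basic}
Let $V=\hS_\lambda M$, where $\lambda$ is a hook partition of atypicality $r$.
\begin{itemize}
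\item[(i)] As a $GL(X)$-module, $V$ is filtered by modules $\nabla(\xi)$ with
$\lambda_i-n\le\xi_i\le\lambda_i$ for $i\le m$. As a $GL(Y)$-module, it is
filtered by modules $\Delta(\eta)$ with $\lambda'_j-m\le\eta_j\le\lambda'_j$ for
$j\le n$.
\item[(ii)] $V_\tp\cong\nabla(\lambda^+)\otimes\Delta(\lambda^-)$.
\item[(iii)] If $r>0$, the $X$-degrees of $V_\tp$ and $V_\bt$ differ by less than
$mn$. If $r=0$, they differ by $mn$, and
$V_\tp\cong V_\bt\otimes(\det X)^n\otimes(\det Y)^{-m}$.
\item[(iv)] Suppose that $f\in\g_+$ kills $M_{(a)}$ and maps the odd part of
$C_{(a)}$ isomorphically onto its even part. Then the inclusion of $V_{(a)}$,
with zero differential, into the complex $(V,f)$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (S1) and (S2) to the pairs $(X,Y)$ and $(Y,X)$. This gives (i). The largest
$\xi$ occurring in the first filtration consists of the first $m$ rows of
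$\lambda$, which gives (ii). In the second it consists of the first $n$ columns,
so
$$V_\bt\cong\nabla(\alpha)\otimes\Delta(\lambda'_1,\dots,\lambda'_n),\qquad
\alpha_i=\max(\lambda_i-n,0).$$
The difference of degrees is therefore $\sum_{i\le m}\min(\lambda_i,n)$. Now
$r=0$ exactly when $\lambda$ contains the rectangle $(n^m)$. In that case
$\lambda^+_i=\alpha_i+n$ and $\lambda^-_j=\lambda'_j-m$, proving (iii). For (iv),
apply (S2) to $(M_{(a)},C_{(a)})$. By (S3), every factor of positive
$C_{(a)}$-degree is exact.
\end{proof}

\section{Highest Weight Vectors}

In this section we extend Axtell's theorem to all hook partitions by a direct
argument. Let $\lambda$ be an $(m|n)$-hook partition and $V=\hS_\lambda M$.

\subsection{Invariants of the odd radical}

\begin{theorem}\label{thm:inv}
We have $V^{G_+}=V_\tp$.
\end{theorem}

\begin{proof}
The inclusion $V_\tp\subset V^{G_+}$ is clear. Choose $\ell\ge\max(m,l(\lambda))$.
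The symmetric superalgebra of $M^{\oplus\ell}$ is the algebra of polynomials in
the entries of an $\ell\times(m+n)$ matrix
$$\mathsf Z=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},$$
where $\mathsf A$ has size $m\times m$, the entries of $\mathsf A,\mathsf C$ are
even, and those of $\mathsf B,\mathsf D$ are odd. The subspace $S^\lambda M$
consists of the polynomials of degree $\lambda_i$ in row $i$, for each $i$.

By definition, $V$ is spanned by products of polynomials each of which depends
only on an initial set of rows, and is multilinear and alternating in those rows.
Hence an element $v\in V$ is unchanged when an even multiple of a row is added to
a later row. If $v\in V^{G_+}$, it is also unchanged when odd multiples of the
first $m$ columns are added to the last $n$. Inverting the non-zero-divisor
$\det\mathsf A$, we obtain
$$v(\mathsf Z)=v\begin{pmatrix}\mathsf A&0\\
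0&\mathsf D-\mathsf C\mathsf A^{-1}\mathsf B\end{pmatrix}.$$
So the substitution $\mathsf B=0$, $\mathsf C=0$ is injective on $V^{G_+}$. This
substitution kills every component of $S^\lambda M$ of $X$-degree other than
$|\lambda^+|$. Since $V^{G_+}$ is graded by $X$-degree, it lies in $V_\tp$.
\end{proof}

\subsection{Socles and endomorphisms}
Write $L(\alpha|\nu)$ for the simple $G$-supermodule of highest weight
$(\alpha|\nu)$ with respect to $B$.

\begin{corollary}\label{cor:socle}
\begin{itemize}
\item[(i)] The space of highest weight vectors is
$V^U=v_{\lambda^+}\otimes\Delta(\lambda^-)^{U\cap GL(Y)}$, where $v_{\lambda^+}$
is a highest weight vector of $\nabla(\lambda^+)$. It is a line if and only if
$\Delta(\lambda^-)$ is simple.
\item[(ii)] If $\mathrm{soc}\,\Delta(\lambda^-)\cong\bigoplus L(\nu)^{\oplus a_\nu}$,
then $\mathrm{soc}\,V\cong\bigoplus L(\lambda^+|\nu)^{\oplus a_\nu}$.
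\item[(iii)] $\End_G(V)=\End_B(V)=\k$, and $V$ is indecomposable even as a
$U$-supermodule.
\end{itemize}
\end{corollary}

\begin{proof}
The formula in (i) follows from Theorem \ref{thm:inv} and Lemma
\ref{lem:basic}(ii). A simple module has one line of highest weight vectors,
whereas a nonzero radical of a Weyl module supplies a second line.

Every nonzero $P$-submodule of $V$ has nonzero $G_+$-invariants, so it meets
$V_\tp$. The $G$-submodule generated by a $G_\ev$-submodule $A\subset V_\tp$ is
$\Lambda(\g_-)A$, and its intersection with $V_\tp$ is $A$. It follows that
intersection with $V_\tp$ is a bijection from the simple submodules of $V$ to
those of $V_\tp$. Comparing top components of the socle gives (ii).

An element of $\End_P(V)$ acts on $V_\tp$ by a scalar, by (C1). After subtracting
that scalar, its image has no component in the degree of $V_\tp$, and so is zero.
Thus $\End_B(V)=\k$ by (\ref{eq:PB}). Finally, the finite dimensional algebra
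$\End_U(V)$ is graded by the characters of the diagonal torus, with degree zero
part $\k$. Homogeneous elements of nonzero degree are nilpotent. A product of two
of them lying in degree zero is a non-invertible scalar, hence zero. They
therefore span an ideal of codimension one, which is nilpotent because it is
spanned by a multiplicatively closed set of nilpotent operators. So $\End_U(V)$
is local.
\end{proof}

When $l(\lambda)\le m$, we have $\Delta(\lambda^-)=\k$, and we recover the
conclusion of \cite{Axtell}. The next example shows that new homomorphisms appear
outside that range.

\begin{example}\label{ex:notfull}
Let $\mathrm{char}\,\k=p>2$, let $M=\k^{1|p}$ have basis $x,y_1,\dots,y_p$, and
let $\lambda=(2p-1,p)$. By Theorem \ref{thm:inv}, the projection $V\to V_\tp$
induces an embedding $V\to\Ind_{P^-}^GV_\tp$. Both sides have dimension $2^p$, so
it is an isomorphism. The line $(S^{3p-1}M)_\bt=\k x^{2p-1}y_1\cdots y_p$ is
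isomorphic to $V_\tp$. It is a $P^-$-quotient of $S^{3p-1}M$, because the
derivative of $x^{2p}$ vanishes. Hence $\Hom_G(\hS_{(3p-1)}M,\hS_\lambda M)\neq0$.

However, there is no nonzero natural transformation
$\hS_{(3p-1)}\to\hS_\lambda$. By Corollary \ref{cor:socle}(i), applied to a large
superspace, its image would contain a vector of weight $\lambda$. It would then be
nonzero on $\k^{2|0}$. But $\Sym^{3p-1}\k^2$ is simple by Steinberg's tensor
product theorem, and its dimension exceeds $\dim S_\lambda(\k^2)=p$.
\end{example}

\section{The Rank Stratification}

Here we prove the lemma on which both extension theorems rest. Their statements
are compatible with extension of scalars, so from now on $\k$ is algebraically
closed.

\subsection{Orbits of supermatrices}\label{ss:orbits}
Let $N_1,N_2$ be finite dimensional superspaces. The supergroup
$\cG=GL(N_1)\times GL(N_2)$ acts on the affine superscheme $\A=\Hom(N_1,N_2)$.
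Given an even linear map $f:N_1\to N_2$, choose decompositions
$$N_1=E\oplus K,\qquad N_2=E\oplus C,\qquad f=\mathrm{id}_E\oplus0.$$
The orbit $O_f$ depends only on the dimensions of $E_0$ and $E_1$. These finitely
many orbits partition the underlying space of $\A$. The stabilizer of $f$ is
$L\ltimes R$, where
$$L=GL(E)\times GL(K)\times GL(C),\qquad R=\Hom(E,K)\times\Hom(C,E).$$

On the open set of matrices
$\left(\begin{smallmatrix}\mathsf A&\mathsf B\\
\mathsf C&\mathsf D\end{smallmatrix}\right)$ with $\mathsf A\in GL(E)$, the orbit
is defined by the vanishing of $\mathsf D-\mathsf C\mathsf A^{-1}\mathsf B$. This
open set is $L$-equivariantly the product of its intersection with $O_f$ and the
{\em slice} $\Hom(K,C)$. Gaussian elimination gives a section of $\cG\to O_f$ over
that intersection. Its translates cover $O_f$, so the orbit map is a Zariski
locally trivial principal bundle. Consequently, taking the fibre at $f$
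identifies equivariant quasi-coherent sheaves on $O_f$ with
$(L\ltimes R)$-supermodules.

Let $z_1,\dots,z_c$ and $\theta_1,\dots,\theta_{c'}$ be the even and odd matrix
coordinates on the slice. Each has $C$-degree $-1$ and $K$-degree $1$, and
\begin{equation}\label{eq:cc}
c-c'=(\dim K_0-\dim K_1)(\dim C_0-\dim C_1).
\end{equation}
The local cohomology of the slice at its origin is concentrated in degree $c$. It
is an $L$-supermodule $D$ with basis
$$z_1^{-a_1}\cdots z_c^{-a_c}\prod_{i\in I}\theta_i\qquad
(a_1,\dots,a_c\ge1,\ I\subset\{1,\dots,c'\}).$$
Let $D_j$, for $j\ge0$, be its component of $C$-degree $c-c'+j$. Then
$D=\bigoplus D_j$, and $\omega=D_0$ is the line spanned by
$\theta_1\cdots\theta_{c'}/z_1\cdots z_c$. The factor $GL(E)$ acts trivially on
$D$.

We shall use the central cocharacter $\chi(t)=(1,t^{-1},t)$ of $L$. The
$\chi$-weight of $D_j$ is $2(c-c'+j)$. The coordinates on $R$ have $\chi$-weight
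$1$ and nonnegative $C$-degree.

\subsection{The contribution of an orbit}
Let $\cF$ be a bounded below complex of equivariant sheaves on $\A$ whose terms
have the form $A^t\otimes\cO_\A$, for rational $\cG$-supermodules $A^t$ of
arbitrary dimension. Put $\RG_\cG(\cF)=\RG(\cG,\Gamma(\A,\cF))$, and write $\cF_f$
for the fibre at $f$.

\begin{lemma}\label{lem:strata}
The complex $\RG_\cG(\cF)$ is a finite iterated extension of complexes
$\RG_f(\cF)$, one for each orbit, with the following properties. Let
$F=H^*(\cF_f)$.
\begin{itemize}
\item[(i)] If $H^*(L,F\otimes D\otimes\k[R]^{\otimes q})=0$ for all $q\ge0$, then
$\RG_f(\cF)=0$.
\item[(ii)] If all $\chi$-weights of $F\otimes\omega$ are nonnegative, then
$$\RG_f(\cF)\cong\RG\big(L,(\cF_f\otimes\omega)^\chi\big)[-c],$$
where the superscript $\chi$ denotes the zero weight space.
\end{itemize}
If $K=0$, then $\RG_f(\cF)$ is the final quotient of this iterated extension. In
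case (ii), the quotient map is then given by restriction to $L$, evaluation at
$f$, and projection to weight zero.
\end{lemma}

\begin{proof}
Order the orbits by decreasing total rank. The union of $O_f$ with all earlier
orbits underlies an invariant open subsuperscheme $\mathbb U$, in which $O_f$ is
closed. Let $\iota:\mathbb U\setminus O_f\to\mathbb U$ be the inclusion. We have
the localization triangle of equivariant quasi-coherent complexes
$$\mathrm R\underline\Gamma_{O_f}(\cF|_{\mathbb U})\longrightarrow
\cF|_{\mathbb U}\longrightarrow \mathrm R\iota_*\iota^*(\cF|_{\mathbb U}).$$
Define $\RG_f(\cF)$ by applying derived invariant global sections to its first
term. These triangles give the iterated extension. If $K=0$, the orbit is open and
comes first, and the quotient map is restriction to it.

By the product description in Section \ref{ss:orbits}, the local cohomology of
$\cO_{\mathbb U}$ along $O_f$ is a single equivariant sheaf $\mathcal D$, in
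degree $c$. The terms of $\cF$ are flat, so the first term of the triangle is
$\cF\otimes\mathcal D[-c]$. Filter $\mathcal D$ by the annihilators of the powers
of the ideal of $O_f$. This filtration is ascending, exhaustive and equivariant.
Its factors are vector bundles on $O_f$, and the product description shows that
their fibres at $f$ are $D_0,D_1,\dots$ as $L$-supermodules. Cohomology commutes
with the union. Hence $\RG_f(\cF)[c]$ has an exhaustive ascending filtration with
factors
$$\RG(L\ltimes R,\cF_f\otimes D_j)\cong
\RG\big(L,C^\bullet(R,\cF_f\otimes D_j)\big),\qquad j\ge0.$$
All these complexes are bounded below, so the hypercohomology spectral sequences
give (i).

For (ii), use normalized cochains on $R$, for which $\k[R]$ is replaced by its
augmentation ideal. This ideal has positive $\chi$-weights. If $j>0$ or $q>0$, the
cohomology of the complex of normalized $q$-cochains with values in
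$\cF_f\otimes D_j$ thus has only positive $\chi$-weights. Since $\chi$ is central
in $L$, only the weight zero part of the term $j=q=0$ contributes. This proves
(ii) and the description of the map.
\end{proof}

\section{Extensions over the General Linear Supergroup}

In this section we apply Lemma \ref{lem:strata} to the ordinary affine space of
linear maps $Y\to X$.

\subsection{Reduction to the parabolic subgroup}
The de Rham complex of a purely odd affine superspace resolves $\k$ in every
characteristic. Indeed, for one coordinate its differential sends
$\theta(d\theta)^i$ to $(d\theta)^{i+1}$, and the general case follows by taking
tensor products. For $G/P$, its terms are $\Ind_P^G\Sym^i(X\otimes Y^*)$, where
$G_+$ acts trivially on $X\otimes Y^*$. The functor $\Ind_P^G$ is exact. So for
every $G$-supermodule $A$ there is a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
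E_1^{i,j}=H^j\big(P,A\otimes\Sym^i(X\otimes Y^*)\big)\ \Longrightarrow\ H^{i+j}(G,A).
\end{equation}

Now let $A$ be a finite dimensional $P$-supermodule, with components $A_t$ of
$X$-degree $t$. The de Rham complex of $P/G_\ev$ shows that $H^*(P,A)$ is the
$G_\ev$-hypercohomology of the Koszul complex $A\otimes\Sym^\bullet\g_+^*$. Only
the part of $X$-degree zero contributes, and this is
$\bigoplus_tA_t\otimes\Sym^t\g_+^*$. We may therefore use the $X$-degree of $A$ as
the cohomological degree. Let $\mathcal K(A)$ be the complex on the ordinary affine
space $\Hom(Y,X)$ with terms $A_t\otimes\cO$, whose differential at a point $f$ is
the action of $f\in\g_+$. We have shown that
\begin{equation}\label{eq:Koszul}
\RG(P,A)\cong\RG_{G_\ev}(\mathcal K(A)).
\end{equation}

We also need the cohomology ring of $G$, whose calculation was proposed in
\cite{Drupieski}. It follows quickly from (C3), and we make no claim of priority
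for it.

\begin{lemma}\label{lem:trivial}
$H^*(G,\k)=\k[c_1,\dots,c_{\min(m,n)}]$, with $\deg c_i=2i$. Restriction to
$GL(C_{(a)})$ sends $c_i$ to $c_i$ for $i\le a$, and to zero for $i>a$.
\end{lemma}

\begin{proof}
Filter each term of $C^\bullet(G,\k)$ by the powers of the ideal generated by odd
functions. This filtration is multiplicative, and finite on each term. The
associated graded complex is the Hochschild complex of the semidirect product of
$G_\ev$ with the odd additive supergroup $\g_\odd$. Its cohomology in filtration
degree $i$ and total degree $i+j$ is $H^j(G_\ev,\Sym^i\g_\odd^*)$, which vanishes
for $j>0$ by (C3). Thus $H^*(G,\k)\cong(\Sym\,\g_\odd^*)^{G_\ev}$ as graded
algebras, compatibly with restriction.

For $(f,g)\in\g_+\oplus\g_-$, set $c_i(f,g)=\mathrm{tr}\,\Lambda^i(gf)$. By symmetry
assume $m\ge n$. The injective maps form a dense orbit in $\g_+$, so an invariant is
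determined by its values for one injective $f$. Scaling a complement of $f(Y)$
shows that these values depend only on $gf\in\End(Y)$. They are invariant under
conjugation. Hence $c_1,\dots,c_n$ freely generate the invariants, and the formula
for restriction is immediate.
\end{proof}

\subsection{The Yoneda algebra of a Schur supermodule}
Let $\lambda,\mu$ be $(m|n)$-hook partitions of $d$. Put $V=\hS_\lambda M$ and
$W=\hS_\mu M$, and let $r$ be the atypicality of $\lambda$.

\begin{proposition}\label{prop:P}
Let $A^{(i)}=V^*\otimes W\otimes\Sym^i(X\otimes Y^*)$, where $i\ge0$.
\begin{itemize}
\item[(i)] $H^*(P,A^{(i)})=0$ unless $\lambda\trianglerighteq\mu$.
\item[(ii)] If $\lambda=\mu$, then $H^j(P,A^{(i)})=0$ for $j\ne i$, and
$H^i(P,A^{(i)})\cong\Sym^i(\mathfrak{gl}_r)^{GL_r}$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{eq:Koszul}), we may apply Lemma \ref{lem:strata} to
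$\cF=\mathcal K(A^{(i)})$, with $N_1=Y$ and $N_2=X$ regarded as purely even. In the
orbit of rank $a$, choose $f$ as in Lemma \ref{lem:basic}(iv). Write
$$M_{(a)}=\bar X\oplus\bar Y,\quad \bar m=m-a,\quad\bar n=n-a,\quad
\bar V=V_{(a)},\quad\bar W=W_{(a)}.$$
Then $K=\bar Y$, $C=\bar X$, $\dim E=a$, $c=\bar m\bar n$, and
$\omega=(\det\bar X)^{\bar n}\otimes(\det\bar Y)^{-\bar m}$. By Lemma
\ref{lem:basic}(iv), the cohomology of the fibre is
$$F=\bar V^*\otimes\bar W\otimes\Sym^i(X\otimes Y^*),$$
with cohomological degree equal to $X$-degree.

Proof of (i). Suppose that this orbit contributes. Then $\bar V$ and $\bar W$ are
nonzero, so $\lambda$ and $\mu$ are $(\bar m|\bar n)$-hook partitions. By Lemma
\ref{lem:strata}(i), for some $q$ we have
$$H^*(L,\bar V^*\otimes\bar W\otimes\omega\otimes Q)\neq0,\qquad
Q=\omega^{-1}\otimes D\otimes\k[R]^{\otimes q}\otimes\Sym^i(X\otimes Y^*).$$
The same module then has nonzero cohomology for each of the factors $GL(\bar X)$
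and $GL(\bar Y)$. We may replace $Q$ by a finite dimensional submodule. The weights
of $Q$ have nonnegative entries for $GL(\bar X)$ and nonpositive entries for
$GL(\bar Y)$.

By Lemma \ref{lem:basic}(i), the $GL(\bar X)$-module $\bar W\otimes\omega$ is
filtered by modules $\nabla(\gamma)$ with $\gamma_k\ge\mu_k$ for $k\le\bar m$. By
(C2), some weight of $\bar V\otimes Q^*$ dominates such a $\gamma$. The partial sums
of that weight are at most those of $\lambda$, again by Lemma \ref{lem:basic}(i).
Therefore
\begin{equation}\label{eq:rows}
\lambda_1+\dots+\lambda_k\ge\mu_1+\dots+\mu_k\qquad(k\le\bar m).
\end{equation}
Similarly, the $GL(\bar Y)$-module $\bar V\otimes\omega^{-1}$ is filtered by modules
$\Delta(\eta)$ with $\eta_t\ge\lambda'_t$ for $t\le\bar n$, and some weight of
$\bar W\otimes Q$ dominates such an $\eta$. Thus
\begin{equation}\label{eq:cols}
\lambda'_1+\dots+\lambda'_t\le\mu'_1+\dots+\mu'_t\qquad(t\le\bar n).
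\end{equation}
For $k>\bar m$, put $t=\lambda_{k+1}\le\bar n$. Then (\ref{eq:cols}) gives
$$\sum_{s>k}\lambda_s=\sum_{j\le t}(\lambda'_j-k)\le\sum_{j\le t}(\mu'_j-k)
\le\sum_{s>k}\mu_s.$$
Together with (\ref{eq:rows}), this says that $\lambda\trianglerighteq\mu$.

Proof of (ii). If $a>r$, then $F=0$, and the orbit does not contribute. Let
$a\le r$. The $\chi$-weights of $\Sym^i(X\otimes Y^*)$ are nonnegative, and its zero
weight space is $\Sym^i\End(E)$. On $\bar V^*\otimes\bar V\otimes\omega$, the
$\chi$-weight is twice the $\bar X$-degree. By Lemma \ref{lem:basic}(iii), these
weights are all positive if $a<r$. Lemma \ref{lem:strata}(ii) shows that such an
orbit does not contribute either.

If $a=r$, the same weights are nonnegative, and
$$(F\otimes\omega)^\chi
=(\bar V_\tp)^*\otimes\bar V_\bt\otimes\omega\otimes\Sym^i\End(E)
\cong\End(\bar V_\tp)\otimes\Sym^i(\mathfrak{gl}_r).$$
This lies in the single cohomological degree $i-c$. Hence
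$$H^j(P,A^{(i)})\cong H^{j-i}\big(GL(\bar X)\times GL(\bar Y)\times GL_r,\
\End(\bar V_\tp)\otimes\Sym^i(\mathfrak{gl}_r)\big).$$
Now apply Lemma \ref{lem:basic}(ii), (C1), (C3) and the K\"unneth formula.
\end{proof}

\begin{theorem}\label{thm:G}
Let $V=\hS_\lambda M$ and $W=\hS_\mu M$ for $(m|n)$-hook partitions $\lambda,\mu$ of
$d$, and let $r$ be the atypicality of $\lambda$.
\begin{itemize}
\item[(i)] For $H=G$, $P$ or $B$, we have $\Ext^*_H(V,W)=0$ unless
$\lambda\trianglerighteq\mu$.
\item[(ii)] $\Ext^*_P(V,V)=\Ext^*_B(V,V)=\k$.
\item[(iii)] The algebra map $H^*(G,\k)\to\Ext_G^*(V,V)$ given by tensoring with $V$
is surjective, with kernel generated by the $c_i$ for $i>r$. Thus
$$\Ext^*_G(V,V)\cong\k[c_1,\dots,c_r].$$
Moreover, the map $\rho_r$ of (\ref{eq:rho}) is an isomorphism for the pair $(V,V)$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{prop:P}, (\ref{eq:PB}) and
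(\ref{eq:ss}). For $A=V^*\otimes V$, the first page of (\ref{eq:ss}) is concentrated
on the diagonal $i=j$, so the spectral sequence degenerates. Hence
\begin{equation}\label{eq:series}
\sum_s\dim\Ext^s_G(V,V)\,t^s=\prod_{i=1}^r(1-t^{2i})^{-1}.
\end{equation}
Applied to $M_{(r)}$, this gives $\Ext^*_{G_{(r)}}(V_{(r)},V_{(r)})=\k$. So the
target of $\rho_r$ is $H^*(GL(C_{(r)}),\k)$, and the composite
$$H^*(G,\k)\longrightarrow\Ext^*_G(V,V)\xrightarrow{\ \rho_r\ }H^*(GL(C_{(r)}),\k)$$
is restriction. By Lemma \ref{lem:trivial}, this composite is surjective and its
target has Poincar\'e series (\ref{eq:series}). Therefore $\rho_r$ is bijective, and
the rest of (iii) follows from the same lemma.
\end{proof}

\section{Extensions over the Schur Superalgebra}

It remains to pass from $G$ to $S=S(m|n,d)$. For this we apply Lemma
\ref{lem:strata} to the superschemes $\A_b=\Hom(M_{(b)},M)$. For any orbit in
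$\A_b$, the two factors in (\ref{eq:cc}) are the same integer $\delta$, so that
\begin{equation}\label{eq:square}
c-c'=\delta^2\ge0.
\end{equation}
The orbits with $\delta=0$ are those represented by $E=M_{(a)}$ and $C=C_{(a)}$, for
$b\le a\le\min(m,n)$.

\subsection{Polynomial and rational extensions}
The dual of $Se_b=\Gamma^d\Hom(M_{(b)},M)$ is the degree $d$ part of $\k[\A_b]$. If
$W$ is a bounded below complex of $S$-supermodules, the other degrees contribute
nothing to $\RG(G,\k[\A_b]\otimes W)$, because the scalars are central in $G$. Thus,
$G_{(b)}$-equivariantly,
\begin{equation}\label{eq:Seb}
\mathrm R\Hom_G(Se_b,W)\cong\RG(G,\k[\A_b]\otimes W).
\end{equation}

\begin{proposition}\label{prop:detect}
Let $V$ be a bounded above complex of finite dimensional $S$-supermodules, and $W$ a
bounded below complex of $S$-supermodules. If
$$\Ext^*_{G_{(a)}}(V_{(a)},W_{(a)})=0\qquad\text{for all }\ 0\le a\le\min(m,n),$$
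then $\Ext^*_S(V,W)=0$.
\end{proposition}

\begin{proof}
Fix $V$, and let $\mathcal N$ be the class of complexes $W$ satisfying the
hypothesis. It is closed under cones. The functor $\Hom_G(S,-)$ takes the largest
polynomial subsupermodule of degree $d$. It is right adjoint to the exact inclusion
of $S$-supermodules into $G$-supermodules, so it preserves injectives. Put
$TW=\mathrm R\Hom_G(S,W)$, a bounded below complex of $S$-supermodules. For
$W\in\mathcal N$ we have
\begin{equation}\label{eq:TW}
\Ext^*_S(V,TW)\cong\Ext^*_G(V,W)=0.
\end{equation}

We claim that $TW\in\mathcal N$ as well. By (\ref{eq:Seb}),
$$\mathrm R\Hom_{G_{(b)}}\big(V_{(b)},(TW)_{(b)}\big)\cong
\RG\big(G_{(b)}\times G,\ V_{(b)}^*\otimes W\otimes\k[\A_b]\big).$$
Apply Lemma \ref{lem:strata} to $\cF=V_{(b)}^*\otimes W\otimes\cO$. Since $V_{(b)}$
and $W$ are polynomial, the $\chi$-weights of both $V_{(b)}^*$ and $W$ are
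nonnegative at every orbit. By (\ref{eq:square}), the weight of $\omega$ is
$2\delta^2$. Part (ii) of the lemma thus applies to every orbit, and gives zero when
$\delta\ne0$. When $E=M_{(a)}$, the zero weight space is
$V_{(a)}^*\otimes W_{(a)}\otimes\omega$, and its $L$-cohomology is
$$\Ext^*_{G_{(a)}}(V_{(a)},W_{(a)})\otimes H^*(GL(K)\times GL(C),\omega)=0.$$
This proves the claim.

Let $W^1$ be the cone of the unit $W\to TW$. Then $W^1\in\mathcal N$, and
(\ref{eq:TW}) gives $\Ext^i_S(V,W)\cong\Ext_S^{i-1}(V,W^1)$. Suppose $W$ has no
cohomology below degree $t$. The same holds for $TW$, and the unit is an isomorphism
on $H^t$, since $H^t(W)$ is polynomial. So $W^1$ has no cohomology below degree $t$
either. Iterating gives
$$\Ext^i_S(V,W)\cong\Ext^{i-s}_S(V,W^s)\qquad(s\ge1),$$
with the same lower bound $t$ for every $W^s$. As $V$ is bounded above, the right
side vanishes for large $s$.
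\end{proof}

\begin{proposition}\label{prop:proj}
Let $0\le r\le\min(m,n)$, and let $W$ be an $S$-supermodule with $W_{(a)}=0$ for
$r<a\le\min(m,n)$. Then
$$\Ext^*_G(Se_r,W)\cong W_{(r)}\otimes H^*(GL(C_{(r)}),\k),$$
and $\rho_r$ is an isomorphism for the pair $(Se_r,W)$.
\end{proposition}

\begin{proof}
Let $\cG=G_{(r)}\times G$. By (\ref{eq:Seb}) and Shapiro's lemma,
$\mathrm R\Hom_G(Se_r,W)\cong\RG_\cG(\cF)$, where
$\cF=\k[G_{(r)}]\otimes W\otimes\cO$ on $\A_r$, and $\k[G_{(r)}]$ is the regular
representation of the first factor.

Consider an orbit with $K\ne0$. The $C$-degrees of $W$, $D$ and $\k[R]$ are
nonnegative, and $\k[G_{(r)}]$ has $C$-degree zero. If $\delta\ne0$, the $C$-degrees
of $D$ are positive by (\ref{eq:square}). If $\delta=0$, then $C=C_{(a)}$ with $a>r$,
and the $C$-degrees of $W$ are positive by hypothesis. In both cases the orbit
contributes nothing, by Lemma \ref{lem:strata}(i).

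There remains the open orbit of the inclusion $f:M_{(r)}\to M$. Here $c=0$,
$\omega=\k$ and $L=G_{(r)}\times GL(C_{(r)})$. Lemma \ref{lem:strata}(ii) and
Shapiro's lemma give an isomorphism
$$\epsilon:H^*(G,\k[\A_r]\otimes W)\cong H^*(L,\k[G_{(r)}]\otimes W_{(r)})
\cong H^*(GL(C_{(r)}),W_{(r)}).$$
This is the first assertion. Both Shapiro isomorphisms are given by restriction and
evaluation at $1\in G_{(r)}$. Hence $\epsilon$ is given by restriction to
$GL(C_{(r)})$, evaluation at $f$, and the projection $W\to W_{(r)}$.

The same result, with $(M,W,r)$ replaced by $(M_{(r)},W_{(r)},0)$, says that
evaluation at the identity is an isomorphism
$\epsilon':\Ext^*_{G_{(r)}}(S_{(r)},W_{(r)})\to W_{(r)}$. The descriptions of these
maps show that $\epsilon=(\epsilon'\otimes1)\circ\rho_r$. So $\rho_r$ is an
isomorphism.
\end{proof}

\begin{corollary}\label{cor:compare}
Suppose that $mn=0$ or that $W_{(1)}=0$. Then $\Ext_S^*(V,W)\cong\Ext^*_G(V,W)$ for
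every finite dimensional $S$-supermodule $V$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:proj} with $r=0$, a resolution of $V$ by finitely generated
free $S$-supermodules computes both sides.
\end{proof}

\subsection{The exceptional collection}

\begin{theorem}\label{thm:S}
Let $m,n,d\ge0$, let $M=\k^{m|n}$, and let $\lambda,\mu$ be $(m|n)$-hook partitions
of $d$. Then:
\begin{itemize}
\item[(i)] $\Ext^*_{S(m|n,d)}(\hS_\lambda M,\hS_\mu M)=0$ unless
$\lambda\trianglerighteq\mu$;
\item[(ii)] $\End_{S(m|n,d)}(\hS_\lambda M)=\k$, and
$\Ext^i_{S(m|n,d)}(\hS_\lambda M,\hS_\lambda M)=0$ for all $i>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Proof of (i). Suppose that $\lambda$ does not dominate $\mu$. For each $a$, either
one of $\hS_\lambda(M_{(a)})$ and $\hS_\mu(M_{(a)})$ is zero, or Theorem
\ref{thm:G}(i) applies to $M_{(a)}$. The result follows from Proposition
\ref{prop:detect}.

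Proof of (ii). Let $V=\hS_\lambda M$, and let $r$ be the atypicality of $\lambda$.
Choose a resolution $Q^\bullet\to V_{(r)}$ by finitely generated free
$S_{(r)}$-supermodules. Form the natural map
$$\widetilde V=Se_r\otimes_{S_{(r)}}Q^\bullet\longrightarrow V,$$
and let $Z$ be its cone. We check that $(Z,V)$ satisfies the hypothesis of
Proposition \ref{prop:detect}.

Since $\widetilde V_{(r)}=Q^\bullet$, the complex $Z_{(a)}$ is exact for all
$a\ge r$. Next consider $a=0$. The map $\rho_r$ is an isomorphism for $(V,V)$ by
Theorem \ref{thm:G}(iii). It is an isomorphism for $(\widetilde V,V)$ by Proposition
\ref{prop:proj}, because $\widetilde V$ is a bounded above complex of finite sums of
copies of $Se_r$. By the five lemma it is an isomorphism for $(Z,V)$. Its target is
then zero, since $Z_{(r)}$ is exact. So $\Ext_G^*(Z,V)=0$. For $0<a<r$, the complex
$Z_{(a)}$ is obtained by the same construction from $M_{(a)}$, for which the
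atypicality is $r-a$. The same argument gives $\Ext^*_{G_{(a)}}(Z_{(a)},V_{(a)})=0$.

We conclude that $\Ext^*_S(Z,V)=0$. Since $\widetilde V$ is a complex of projectives,
$$\Ext^*_S(V,V)\cong\Ext^*_S(\widetilde V,V)\cong\Ext^*_{S_{(r)}}(V_{(r)},V_{(r)})
\cong\Ext^*_{G_{(r)}}(V_{(r)},V_{(r)})=\k.$$
The last two steps are Corollary \ref{cor:compare} and Theorem \ref{thm:G}(iii) for
$M_{(r)}$, with respect to which $\lambda$ has atypicality zero.
\end{proof}

\end{document}
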